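\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{conv}[thrm]{Convention}
\theoremstyle{definition}
\newtheorem{exm}[thrm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hM}{\hat M}
\DeclareMathOperator{\re}{Re}
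\DeclareMathOperator{\im}{im}

\begin{document}

\begin{abstract}
We classify the complete quaternionic contact (qc) hypersurfaces of quaternionic K\"ahler manifolds of arbitrary scalar curvature, together with the ambient metric near them. If the ambient manifold is hyper-K\"ahler and the hypersurface is not totally umbilical, then the metric is flat and the hypersurface is covered by an ellipsoid, a hyperboloid or a paraboloid. The analogous rigidity holds for positive scalar curvature. For negative scalar curvature it fails, even for compact hypersurfaces, and we determine the exceptions. For non-negative scalar curvature we also give the local classification.
\end{abstract}

\title[Complete quaternionic contact hypersurfaces]{Complete quaternionic contact hypersurfaces in hyper-K\"ahler and quaternionic K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
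\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Quaternionic contact (qc) structures, due to Biquard \cite{Biq}, are the quaternionic counterpart of strictly pseudoconvex CR structures. For hypersurfaces the two theories differ sharply. Strict pseudoconvexity is an open condition, whereas a hypersurface $M$ of a quaternionic K\"ahler manifold $(K,G,\cQ)$ inherits a qc structure only if it solves an overdetermined system. Let $H$ be the largest $\cQ$-invariant subbundle of $TM$. By Duchemin \cite[Proposition 2.1]{D}, $M$ is a \emph{qc-hypersurface} exactly when its second fundamental form is definite and $\cQ$-invariant on $H$.

Ivanov, Minchev and Vassilev proved in \cite{IMV1} that the qc-hypersurfaces of $\HH^{n+1}$ and $\HH P^{n+1}$ are pieces of hyperquadrics, and that every qc-hypersurface of a hyper-K\"ahler manifold is qc-conformal to a qc-Einstein space. In \cite[Theorem 1.1]{IMV2} they showed that a \emph{compact} qc-hypersurface of a \emph{hyper-K\"ahler} manifold is totally umbilical or locally qc-conformal to the 3-Sasakian sphere. They reached the latter conclusion also for nowhere umbilical hypersurfaces of dimension seven \cite[Theorem 1.2]{IMV2}.

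Here we replace compactness by completeness, allow any scalar curvature, and determine the embedding and the ambient metric as well as the qc structure. Let $\dim K=4n+4\ge 8$, and scale $G$ so that its scalar curvature is $16\kappa(n+1)(n+3)$ with $\kappa\in\{0,1,-1\}$. The case $\kappa=0$ is that of locally hyper-K\"ahler metrics. Completeness refers to the induced metric of $M$; the manifold $K$ need not be complete. Two hypersurfaces are \emph{congruent} if one is carried to the other by an isometry of neighbourhoods which preserves $\cQ$.

\begin{thrm}\label{t:main1}
Let $M$ be a complete qc-hypersurface of a quaternionic K\"ahler manifold with $\kappa\ge0$. Then the universal cover of $M$ is congruent to one of the following, all of which are complete qc-hypersurfaces.
\begin{enumerate}[i)]
\item A level set of $t$ for the metric
\[
dt^2+t^2\Big(g+\sum_s\eta_s^2\Big)\quad(\kappa=0),\qquad dt^2+\sin^2t\,\Big(g+\cos^2t\sum_s\eta_s^2\Big),\ \ 0<t<\tfrac\pi2\quad(\kappa=1),
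\]
where $(\cS,g+\sum_s\eta_s^2)$ is a compact 3-Sasakian manifold with horizontal metric $g$.
\item For $\kappa=0$, one of the hyperquadrics
\[
\sum_{a=1}^n\lambda_a|q_a|^2+\lambda_0|p|^2=1,\qquad
\sum_{a=1}^n\lambda_a|q_a|^2-\lambda_0|p|^2=-1,\qquad
\sum_{a=1}^n\lambda_a|q_a|^2+\re p=0
\]
of $\HH^{n+1}$; for $\kappa=1$, the hyperquadric $\sum_{a=0}^n\lambda_a|q_a|^2=|p|^2$ of $\HH P^{n+1}$. Here all $\lambda_a>0$.
\end{enumerate}
In particular, a hyper-K\"ahler manifold containing a complete qc-hypersurface which is not totally umbilical is flat.
\end{thrm}

A quaternionic linear map takes the ellipsoid to the round sphere, so \cite[Theorem 1.1]{IMV2} follows. The hypersurfaces in i) are \emph{$\eta$-umbilical}: the shape operator is scalar on $H$ and scalar on $H^\perp\subset TM$.

The case $\kappa=-1$ is best described by means of cones. A \emph{cone} is a pseudo-hyper-K\"ahler manifold with a vector field $x$, the Euler field, such that $Dx=\mathrm{id}$. For $\kappa=\pm1$ the manifold $K$ is the quotient by $\HH^*$ of a cone, its Swann bundle \cite{Sw}. A cone is \emph{Lorentzian} if it has index $4$ and timelike Euler field. The Swann bundle of a complete manifold with $\kappa=-1$ is a \emph{complete} Lorentzian cone; the precise definition is in Section \ref{s:prelim}. Consider the following data:
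\begin{itemize}
\item a complete Lorentzian cone $\cL$ with Euler field $y$ and a parallel vector field $\ell$, possibly zero, which defines the function $z=\ip y\ell+i\ip y{J_1\ell}+j\ip y{J_2\ell}+k\ip y{J_3\ell}$;
\item a flat space $\HH^d$, $d\geq0$, with coordinates $q$, and a quaternionic Hermitian form $\Phi$ on $\HH^{1+d}$;
\item a space $\cC$ which is a point (then $r=0$) or the cone, with radial coordinate $r>0$, over a compact 3-Sasakian manifold, and a number $\lambda>0$.
\end{itemize}
On the cone $\cL\times\HH^d\times\cC$ define $u$ by
\begin{equation}\label{e:model}
2u=\ip yy+\Phi(z,q)+\lambda r^2 .
\end{equation}
We call the data \emph{admissible} if the parallel form $h=Ddu$ satisfies:
\begin{enumerate}[(A)]
\item $h$ is non-degenerate of index $4$;
\item if $\cC$ is not a point, then $h(v,v)<0$ for all timelike $v$ tangent to $\cL\times\HH^d$.
\end{enumerate}

\begin{thrm}\label{t:main2}
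Every complete qc-hypersurface of a quaternionic K\"ahler manifold with $\kappa=-1$ is modelled on the zero set of \eqref{e:model} for some admissible data, with $\ell$ zero, null or timelike. Conversely, for admissible data each component of $\{u=0,\ \ip xx<0\}/\HH^*$ is a complete qc-hypersurface, provided that $\HH^*$ or $\HH^*/\{\pm1\}$ acts freely.
\end{thrm}

``Modelled on'' means that the lifts to the cones have congruent universal covers, see Section \ref{ss:hyp}. For compact hypersurfaces the list is shorter.

\begin{thrm}\label{t:main3}
Let $M$ be a compact qc-hypersurface of a quaternionic K\"ahler manifold with $\kappa=-1$. Then one of the following holds, with $\cL$ and $\cC$ as above:
\begin{enumerate}[i)]
\item $M=\{t=0\}$ and $G=dt^2+e^{2t}g+e^{4t}\sum_s\eta_s^2$ near $M$, where $g$ and $\sum_s\eta_s^2$ are the parts of the induced metric along $H$ and $H^\perp$;
\item $M$ is modelled on $\ip yy+\sum_{a=1}^d\lambda_a|q_a|^2=0$ in $\cL\times\HH^d$, with all $\lambda_a>1$;
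\item $M$ is modelled on $\ip yy+\lambda r^2=0$ in $\cL\times\cC$, with $\lambda>1$.
\end{enumerate}
For every $n\ge2$ there is a compact example which is neither $\eta$-umbilical nor locally qc-conformal to the sphere.
\end{thrm}

Thus the rigidity found in \cite{IMV2} extends, in all dimensions, exactly to the range $\kappa\ge0$. Our last result needs no global hypothesis.

\begin{thrm}\label{t:main4}
Let $M$ be a qc-hypersurface of a quaternionic K\"ahler manifold $K$.
\begin{enumerate}[a)]
\item If $\kappa\geq 0$, there are, locally, Riemannian cones $\cC_1,\dots,\cC_m$ with Euler fields of length $r_a$, and constants $\lambda_a>0$, such that $M$ is locally congruent to one of the hypersurfaces
\begin{gather}
\sum_a\lambda_ar_a^2=1\ \text{ in }\cC,\qquad
\sum_a\lambda_ar_a^2-\lambda_0|p|^2=-1\ \text{ or }\ \sum_a\lambda_ar_a^2+\re p=0\ \text{ in }\cC\times\HH\qquad(\kappa=0),\label{e:nf0}\\
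\sum_a\lambda_ar_a^2=|p|^2\ \text{ in }(\cC\times\HH)/\HH^*\qquad(\kappa=1),\label{e:nf1}
\end{gather}
where $\cC=\cC_1\times\dots\times\cC_m$. All of these are qc-hypersurfaces.
\item If $\dim M=7$, then $M$ is $\eta$-umbilical (totally umbilical if $\kappa=0$), or $K$ is locally isometric to $\HH^2$, $\HH P^2$ or the quaternionic hyperbolic plane.
\item For every $n\ge2$ there is a nowhere umbilical qc-hypersurface of a hyper-K\"ahler manifold which is not locally qc-conformal to the sphere.
\end{enumerate}
\end{thrm}

Part b) strengthens \cite[Theorem 1.2]{IMV2}. Part c) shows that this theorem has no analogue in higher dimensions, and that completeness cannot be dropped from Theorem \ref{t:main1}.

The proofs start from the form, parallel along $M$, which was discovered in \cite[Theorem 3.1]{IMV1}. We rederive it in a way that applies to the Swann bundle and extend it off the hypersurface. The ambient space then splits. The global step is to roll $M$ on its osculating hyperquadric. This carries us to the vertex of a factor, which must then be flat. The use of the vertex goes back to Gallot \cite{Gal}. Indefinite cones with parallel tensors were studied in \cite{ACGL,Mou,FM}, and the real analogues of our cases $\ell=0$ and $\ell$ null appear in \cite{ACGL}. Quotients of products of cones are Swann's joins \cite{Sw}. Warped metrics of the kind appearing in case i) of Theorems \ref{t:main1} and \ref{t:main3} were constructed from qc-Einstein spaces in \cite{AFISUV}.

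\begin{conv}\hfill
\begin{enumerate}[a)]
\item Manifolds are smooth, connected and without boundary. Hypersurfaces are immersed. A hypersurface, or a covering of it, is regarded as embedded in the pull-back of a tubular neighbourhood.
\item The index $s$ runs over $1,2,3$, and $\HH v$ is the span of $v$ and the $J_sv$.
\item A bilinear form is \emph{Hermitian} if it is symmetric and invariant under $J_1,J_2,J_3$.
\item $D$ is the Levi-Civita connection, $R$ its curvature, and $\nabla u$ the gradient of a function $u$.
\end{enumerate}
\end{conv}

\section{Preliminaries}\label{s:prelim}

\subsection{Cones}
On a cone we have $D(J_sx)=J_s$ and $R(\cdot,\cdot)x=0$. Away from the zeros of $x$, a Riemannian cone is locally the metric cone over a 3-Sasakian manifold. Such a manifold is Einstein with positive constant, so it is compact if it is complete.

We use the following facts from \cite{Sw}. For $\kappa=\pm1$ the Swann bundle $\pi:\cU\to K$ is a principal $\HH^*/\{\pm1\}$-bundle and a cone. It is Riemannian for $\kappa=1$ and Lorentzian for $\kappa=-1$. Its fibres are tangent to $\HH x$. Along $\{\ip xx=\kappa\}$ the map $\pi_*$ is an isometry from $(\HH x)^\perp$ to $TK$, taking the span of the $J_s$ to $\cQ$. The cone is flat if and only if $K$ is locally a quaternionic space form. Conversely, a Riemannian cone with $x\ne0$, or a Lorentzian cone, is locally the Swann bundle of its quotient.

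On a Lorentzian cone let $\hat g$ be the Riemannian metric obtained by reversing the sign of $\ip\cdot\cdot$ on $\HH x$. In the Riemannian case put $\hat g=\ip\cdot\cdot$. A Lorentzian cone is \emph{complete} if it is the full cone $\R_+\times\Sigma$ over $\Sigma=\{\ip xx=-1\}$ and $(\Sigma,\hat g)$ is complete.

Einstein metrics are real analytic \cite{DK}, and hence so are $K$ and its Swann bundle. For an analytic connection, the restricted holonomy algebra is generated by the curvature and its covariant derivatives at one point \cite[Ch.~II, Theorem 10.8]{KN}. In particular, local parallel sections extend over a simply connected base.

A parallel non-degenerate quaternionic subbundle $\cE$ of the tangent bundle is tangent to a factor of a local product decomposition \cite{Wu}. We call $\cE$ \emph{flat} if $R$ vanishes on it, and \emph{curved} otherwise. By analyticity, flatness on an open set implies flatness everywhere. The orthogonal projection to $\cE$ is denoted by $\Pi_\cE$.

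\begin{lemma}\label{l:vertex}
Let $\cE$ be as above and positive definite, and let $x_\cE$ be a section of $\cE$ with $Dx_\cE=\Pi_\cE$. If $x_\cE$ has a zero, or if $\cE$ has rank $4$, then $\cE$ is flat.
\end{lemma}
\begin{proof}
We have $R(\cdot,\cdot)x_\cE=0$. Along a geodesic $\gamma(t)$ of the factor issuing from a zero, $x_\cE=t\dot\gamma$. So the Jacobi operator of $\gamma$ vanishes, and the exponential map at the zero is a local isometry. If the rank is $4$, then $\cE=\HH x_\cE$ wherever $x_\cE\ne0$.
\end{proof}

\subsection{Quaternionic contact hypersurfaces}\label{ss:hyp}
For a hypersurface with unit normal $N$ put $b(A,B)=\ip{D_AN}B$, the negative of the second fundamental form. On a qc-hypersurface $M\subset K$ we choose $N$ so that $b$ is positive on $H$.

For $\kappa=0$ we pass to the universal cover of $M$, so that the $J_s$ are globally defined, and put $\cU=K$ and $\cM=\hM=M$. For $\kappa=\pm1$ we let $\cU$ be the Swann bundle and put
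\[
\cM=\pi^{-1}(M),\qquad \hM=\cM\cap\{\ip xx=\kappa\}.
\]
The map $(\hM,\hat g)\to M$ is a Riemannian submersion with compact fibres, so $\hM$ is complete if and only if $M$ is. We keep the letters $N$, $b$ for the hypersurface $\cM$, and $H$ for the horizontal lift of $H$. The normal $N$ is spacelike and $\cH:=(\HH N)^\perp=\HH x\oplus H$. Since $D(J_sx)=J_s$, we have $b(\cH,\HH x)=0$. Along $\hM$ the form $b|_H$ is the lift of the corresponding form of $M$. Hence, for every $\kappa$,
\begin{equation}\label{e:hyp}
b|_{\cH}\ \text{ is Hermitian and nowhere zero.}
\end{equation}

Congruences between submanifolds of cones are required to preserve the $J_s$ and $x$. We say that $M$ is \emph{modelled on} the zero set of a function $u$ on a cone if the universal cover of $\hM$ is congruent to that of a component of $\{u=0,\ \ip xx=\kappa\}$.

\section{The differential system for a defining function}

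\begin{prop}\label{p:potential}
Let $\cM$ be a hypersurface with spacelike unit normal $N$ in a real analytic pseudo-hyper-K\"ahler manifold $\cU$, and assume \eqref{e:hyp}. Near each point of $\cM$ there is a function $u$ on $\cU$, unique up to a positive constant factor, whose Hessian $h=Ddu$ is Hermitian and parallel, and such that $u=0$ and $\nabla u=fN$ with $f>0$ along $\cM$.
\end{prop}

For a qc-hypersurface of a hyper-K\"ahler manifold, $f$ and $h|_\cM$ are, up to a constant, the calibrating function and the parallel form of \cite{IMV1}. In that case the next two lemmas are contained in \cite{IMV1}.

\begin{lemma}\label{l:herm}
The form $b$ is the restriction of a unique Hermitian form $\tilde b$ on $T\cU|_\cM$.
\end{lemma}
\begin{proof}
Complexify, and take types with respect to $J_1$. The tangent vectors of $\cM$ of type $(1,0)$ form the bundle $\cH^{1,0}\oplus\C U$, where $U=J_2N-\sqrt{-1}J_3N$. Let $X,Y,Z$ be sections of $\cH^{1,0}$. Then $b(Z,Y)=0$, so $D_ZY$ is tangent to $\cM$ and of type $(1,0)$. Pairing it with $J_2N$ gives
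\[
D_ZY\equiv\omega(Z,Y)U\mod \cH^{1,0},\qquad \omega(Z,Y):=b(Z,J_2Y).
\]
By \eqref{e:hyp} the form $\omega$ is skew and nowhere zero. Since $R(Z,X)=0$, we get
\begin{align}
0=\ip{R(Z,X)N}Y&=-b(X,D_ZY)+b(Z,D_XY)-b([Z,X],Y)\label{e:codazzi}\\
&=-\omega(Z,Y)b(X,U)+\omega(X,Y)b(Z,U)-2\omega(Z,X)b(Y,U).\notag
\end{align}
For $Y=Z$ this reads $3\omega(Z,X)b(Z,U)=0$. Fixing $X$ with $\omega(\cdot,X)\ne0$, we conclude that $b(\cH^{1,0},U)=0$. Now $D_ZU$ is also tangent and of type $(1,0)$, and the first line of \eqref{e:codazzi} holds with $U$ in place of $Y$. It gives $\omega(Z,X)b(U,U)=0$, so $b(U,U)=0$.

Take real and imaginary parts, and permute the $J_s$ cyclically. We find that $b(J_sX,J_sN)$ is independent of $s$ for real $X\in\cH$, and that $b$ is a multiple of the metric on the span of the $J_sN$. These are the conditions for a Hermitian extension to exist. It is determined by $\tilde b(X,N)=b(J_1X,J_1N)$, $\tilde b(J_sN,N)=0$ and $\tilde b(N,N)=b(J_1N,J_1N)$.
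\end{proof}

\begin{lemma}\label{l:parallel}
Let $\beta(A)=\tilde b(A,N)$ for $A\in T\cM$. Then $d\beta=0$ and $D_A\tilde b+\beta(A)\tilde b=0$.
\end{lemma}
\begin{proof}
The forms $\tau_A=D_A\tilde b+\beta(A)\tilde b$ are Hermitian. Differentiating
\begin{equation}\label{e:DN}
D_AN^\flat=\tilde b(A,\cdot)-\beta(A)N^\flat
\end{equation}
we obtain, for $A,B\in T\cM$ and $C\in T\cU$,
\begin{equation}\label{e:tau}
\ip{R(A,B)N}C=\tau_A(B,C)-\tau_B(A,C)-d\beta(A,B)\ip NC .
\end{equation}
We use the standard decomposition $T\cU\otimes\C=E\otimes\C^2$, see \cite{Sal}. The metric is $\omega_E\otimes\epsilon$, a product of symplectic forms. A Hermitian form is the product of a skew form on $E$ with $\epsilon$; we write $\tau_B=\tau'_B\otimes\epsilon$. The curvature is
\[
\ip{R(e_1\otimes a_1,e_2\otimes a_2)\,e_3\otimes a_3}{e_4\otimes a_4}=\Psi(e_1,e_2,e_3,e_4)\,\epsilon(a_1,a_2)\,\epsilon(a_3,a_4)
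\]
with $\Psi$ totally symmetric. Define $\nu_a\in E$ by $\ip N{e\otimes a}=\omega_E(\nu_a,e)$. As $N$ is not null, $a\mapsto\nu_a$ is an isomorphism onto a symplectic plane $E_N$. For $a\ne0$ the vector $e\otimes a$ is tangent to $\cM$ if and only if $e\in\nu_a^\perp=E_N^\perp\oplus\C\nu_a$.

Take $B=e_2\otimes a$ and $C=e_3\otimes a$ tangent to $\cM$. Then \eqref{e:tau} becomes $\tau_B(A,C)=-\ip{R(A,B)N}C$. Both sides vanish for $A\in E\otimes a$, and this space is not tangent to $\cM$. So the identity holds for all $A$, that is,
\begin{equation}\label{e:Psi}
\tau'_{e_2\otimes a}(e_1,e_3)=-\Psi(e_1,e_2,e_3,\nu_a),\qquad e_1\in E,\quad e_2,e_3\in\nu_a^\perp .
\end{equation}
Since $\tau'$ is skew, $\Psi(e,e,e,\nu_a)=0$ for $e\in\nu_a^\perp$. Hence, for $e\in E_N^\perp$ and $\nu\in E_N$, the quartic polynomial of $\Psi$ is constant on the line $e+\C\nu$. It therefore factors through $E/E_N$, and $\Psi(E_N,\cdot,\cdot,\cdot)=0$. Thus $R(\cdot,\cdot)N=0$.

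By \eqref{e:Psi} the kernel of the skew form $\tau'_{e_2\otimes a}$ now contains a hyperplane, so this form is zero. The tangent vectors $e_2\otimes a$ span $T\cM\otimes\C$. Hence $\tau=0$, and \eqref{e:tau} gives $d\beta=0$.
\end{proof}

\begin{lemma}\label{l:extend}
Let $\cW\to\cU$ be an analytic vector bundle with an analytic connection $\nabla$ whose curvature satisfies $F(J_sA,J_sB)=F(A,B)$. A section which is parallel along $\cM$ extends locally to a parallel section on $\cU$.
\end{lemma}
\begin{proof}
Extend the section $\sigma$ by parallel transport along the normal geodesics. Let $t$ be their parameter, and put $\alpha=\nabla\sigma$. Then $\alpha(\partial_t)=0$, $\alpha=O(t)$ and $d^\nabla\alpha=F\sigma$.

Suppose that $\alpha=O(t^m)$. Then $F(A,B)\sigma=O(t^m)$ for $A,B$ tangent to the level sets of $t$, whose unit normal is $\partial_t$. For $X\perp\HH\partial_t$ we have $F(\partial_t,X)=F(J_1\partial_t,J_1X)$. Also $F(\partial_t,J_1\partial_t)=-F(J_2\partial_t,J_3\partial_t)$, and cyclically. So all components of $F\sigma$ are $O(t^m)$. For a coordinate field $A$ of $\cM$, extended along the normal geodesics, $\nabla_{\partial_t}(\alpha(A))=F(\partial_t,A)\sigma$. Hence $\alpha=O(t^{m+1})$.

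By induction $\nabla\sigma$ and $F\sigma$ vanish to infinite order along $\cM$. So at a point of $\cM$ all covariant derivatives of $F$ annihilate $\sigma$. By analyticity this value of $\sigma$ extends to a local parallel section, which agrees with $\sigma$ along $\cM$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:potential}]
Let $\cW$ be the bundle of pairs $(\theta,h)$ consisting of a covector and a Hermitian form, with the connection
\[
\nabla_A(\theta,h)=(D_A\theta-h(A,\cdot),\,D_Ah).
\]
Its curvature is $F(A,B)(\theta,h)=(R(A,B)\theta,R(A,B)h)$, so Lemma \ref{l:extend} applies. Write $\beta=d\log f$ locally. By Lemma \ref{l:parallel} and \eqref{e:DN}, the section $(fN^\flat,f\tilde b)$ is parallel along $\cM$. Let $(\theta,h)$ be its parallel extension. As $D\theta=h$ is symmetric, $\theta=du$, and we may take $u=0$ on $\cM$.

Conversely, any solution has $h=f\tilde b$ and $df=f\beta$ along $\cM$. So it is determined by the value of $f$ at one point.
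\end{proof}

We return to a qc-hypersurface $M\subset K$. From now on $\hM$ is replaced by its universal cover, and $\cU$ by a thin, simply connected tubular neighbourhood of it. Then $u$ is globally defined, and $\hM$ is real analytic. Write $h=\ip{P\,\cdot}\cdot$. The endomorphism $P$ is parallel and self-adjoint, and it commutes with the $J_s$. Its primary components, the kernels of the powers of the irreducible real factors of its characteristic polynomial, are parallel, quaternionic and mutually orthogonal.

\begin{lemma}\label{l:P}\hfill
\begin{enumerate}[i)]
\item If $\kappa\ne0$, then $2u=h(x,x)$, $\nabla u=Px$, and $h$ is non-degenerate of index $4$. Conversely, any parallel non-degenerate Hermitian form $h$ of index $4$ on the Swann bundle defines a qc-hypersurface by $h(x,x)=0$.
\item The span $\cR$ of the values of $R$ at a point is $P$-invariant, and $P$ is diagonalizable on $\cR$ with positive eigenvalues. In particular, a curved primary component belongs to a positive real eigenvalue.
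\end{enumerate}
\end{lemma}
\begin{proof}
i) On $\cM$ we have $h(x,x)=fb(x,x)=0$. So $2u-h(x,x)$ vanishes on $\cM$ and has a parallel gradient. This gradient is normal to $\cM$, and it is zero because $b\neq0$. Along $\cM$ the line $\HH x$ is thus $h$-null and not in the kernel of $h$, and its $h$-orthogonal complement is $\HH x\oplus H$. As $h=fb$ is positive on $H$, the form $h$ is non-degenerate of index $4$.

Conversely, at a point where $h(x,x)=0$ the vector $Px$ is non-zero and orthogonal to $\HH x$, so it is a spacelike normal. The space $H$ is a complement of $\HH x$ in its $h$-orthogonal complement. Therefore $b=h/|Px|$ is Hermitian and positive on $H$.

ii) The curvature commutes with $P$ and the $J_s$. It annihilates $\nabla u$, and also $x$ if $\kappa\ne0$. So $\cR$ is $P$-invariant and lies in $(\HH\nabla u+\HH x)^\perp$, where $x$ is omitted if $\kappa=0$. Along $\hM$ this space is $H$. Thus both $h$ and the metric are positive on it along $\hM$, and therefore on the thin neighbourhood $\cU$.
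\end{proof}

For a positive definite eigenbundle $\cE$ of $P$ with eigenvalue $\lambda\ne0$ put
\[
x_\cE=\lambda^{-1}\Pi_\cE\nabla u,\qquad r_\cE=|x_\cE| .
\]
Then $Dx_\cE=\Pi_\cE$, so the corresponding factor is a Riemannian cone. If $\kappa\ne0$, then $x_\cE=\Pi_\cE x$.

\begin{lemma}\label{l:normal}
Let $\kappa\ge0$. Then $M$ is locally given by one of the equations \eqref{e:nf0}, \eqref{e:nf1}, where the $\cC_a$ are the factors tangent to the eigenbundles of $P$ with positive eigenvalues.
\end{lemma}
\begin{proof}
Here $P$ is diagonalizable. For $\kappa=1$ it has no kernel, and its negative eigenbundle has rank $4$ and is flat, by Lemma \ref{l:P}. Rescaling $u$ gives \eqref{e:nf1}.

Let $\kappa=0$. Since $h$ is positive on $H$, the eigenbundles with non-positive eigenvalue have total rank $0$ or $4$. They are flat by Lemma \ref{l:P}. We have $2u=\sum_{\lambda\ne0}\lambda r_\cE^2+u_0$, where $\nabla u_0$ is a parallel section of $\ker P$.

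If $P$ is invertible, then $u_0$ is constant and $2u=h(v,v)+u_0$ with $v=P^{-1}\nabla u$. As $H$ is the $h$-orthogonal complement of $\HH v$, the number $h(v,v)$ is positive on $M$ if $h$ is definite, and negative otherwise. This gives the first two equations in \eqref{e:nf0}. If $\ker P\neq0$, then $\nabla u_0\ne0$, since otherwise $\ker P\subset H$. So $u_0$ is a non-constant affine function on the flat factor $\HH$, and we get the third equation.
\end{proof}

\section{Complete qc-hypersurfaces}

\subsection{Rolling on the osculating hyperquadric}
Fix $o\in\hM$ and let $V=T_o\cU$. Define
\begin{align*}
\Omega&=\{c\in V:\ du_o(c)+\tfrac12h(c,c)=0\},& c_0&=0 &&(\kappa=0),\\
\Omega&=\{c\in V:\ \ip cc=\kappa,\ h(c,c)=0\},& c_0&=x(o) &&(\kappa\ne0).
\end{align*}
For a curve $\gamma$ in $\cU$ starting at $o$, let $\phi_t:V\to T_{\gamma(t)}\cU$ be the parallel transport. Cartan's \emph{development} of $\gamma$ is the curve $c$ in $V$ given by
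\begin{equation}\label{e:dev}
\dot\gamma=\phi_t\dot c,\qquad c(0)=c_0 .
\end{equation}
For $\kappa\ne0$ the identity $Dx=\mathrm{id}$ gives $\phi_t^{-1}x=c(t)$. For $\kappa=0$ we have in the same way
\[
\phi_t^{-1}\nabla u=\nabla u(o)+Pc(t),\qquad u(\gamma(t))=du_o(c(t))+\tfrac12h(c(t),c(t)).
\]
So $\gamma$ stays in $\hM$ if and only if $c$ stays in $\Omega$. In that case $\phi_t$ is an isometry for the metrics $\hat g$ of $V$ at $c(t)$ and of $\cU$ at $\gamma(t)$, and the two curves have the same length.

\begin{lemma}\label{l:roll}
If $M$ is complete, then every point of $\Omega$ is the endpoint of the development of a curve in $\hM$. Consequently, a positive definite eigenbundle $\cE$ with non-zero eigenvalue is flat if $x_\cE(o)+\Pi_\cE(c-c_0)=0$ for some $c\in\Omega$. For $\kappa\ne0$ this condition means $c\perp\cE_o$.
\end{lemma}
\begin{proof}
First, $\Omega$ is connected. For $\kappa=0$ it is one of the hyperquadrics \eqref{e:nf0} with flat factors. For $\kappa\ne0$ it is invariant under $Sp(1)$, so it suffices to join two points spanning a quaternionic plane. The projective line of this plane is $S^4$. In it, $\{h=0\}$ is a round $3$-sphere, while $\{\kappa\ip cc>0\}$ is all of $S^4$ or a round open ball. The intersection of these two sets is connected.

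Now let $c:[0,1]\to\Omega$ be a smooth curve starting at $c_0$. Solve \eqref{e:dev}, together with the equation of parallel transport, for the pair $(\gamma,\phi)$. Suppose the solution exists on $[0,T)$ with $T\le1$. Then $\gamma$ lies in $\hM$ and has finite length, so it stays in a compact set. So does $\phi_t$, being an isometry for $\hat g$. Hence the solution extends, and it exists on $[0,1]$.

Finally, $\phi_t^{-1}x_\cE=x_\cE(o)+\Pi_\cE(c(t)-c_0)$, so the last assertions follow from Lemma \ref{l:vertex}.
\end{proof}

\begin{lemma}\label{l:leaf}
Let $M$ be complete, and let $\cE$ be a positive definite eigenbundle with non-zero eigenvalue and $x_\cE(o)\ne0$. Near $o$, the factor tangent to $\cE$ is an open part of the cone over a compact 3-Sasakian manifold.
\end{lemma}
\begin{proof}
The distribution $\cE\cap x_\cE^\perp$ is integrable on $\{r_\cE>0\}$. The functions $r_\cE$, $u$ and, if $\kappa\neq0$, $\ip xx$ are constant on its leaves. So the leaf $\Sigma$ through $o$ lies in the closed subset $\{r_\cE=r_\cE(o)\}$ of $\hM$, on which the distribution is regular. Therefore $\Sigma$ is complete for $\hat g$.

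The metric $r_\cE^{-2}\ip\cdot\cdot$ on $\Sigma$ is 3-Sasakian. Split $T\Sigma$ into the span of the $J_sx_\cE$ and its orthogonal complement. This splitting is orthogonal for both metrics, and on each summand their ratio is a constant. Hence the 3-Sasakian metric is complete, and $\Sigma$ is compact.
\end{proof}

\subsection{Proof of Theorem \ref{t:main1}}
Consider the equation given by Lemma \ref{l:normal}. The quadric $\Omega$ has the same equation, with the $\cC_a$ replaced by flat spaces. Exclude for the moment the first equation of \eqref{e:nf0} with $m=1$, and \eqref{e:nf1} with $m=1$. In all other cases $\Omega$ contains, for each $a$, a point with $r_a=0$. By Lemma \ref{l:roll} every $\cC_a$ is flat, and so $\cU$ is flat. Thus $M$ is locally congruent to one of the hyperquadrics in ii). These are complete and simply connected, and Lemma \ref{l:cont} of the Appendix gives the global congruence.

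In the two excluded cases $r_1\ne0$ on $\hM$. By Lemma \ref{l:leaf}, $\cC_1$ is an open part of the cone over a compact 3-Sasakian manifold $\cS$. We may take $\cS$ simply connected, by Myers' theorem. For $\kappa=0$, $M$ is locally a level set of $t=r_1$.

For $\kappa=1$, parametrize $(\cC_1\times\HH^*)/\HH^*$ by the slice $r_1=\sin t$, $p=\cos t$. The vector $\partial_t$ and the horizontal vectors of $\cS$ are orthogonal to $\HH x$. A Reeb field of $\cS$ has squared length $\sin^2t$, and its component along $\HH x$ has squared length $\sin^4t$. So the quotient metric is the one in i), and $M$ is locally the level set $\lambda_1\tan^2t=1$. In both cases Lemma \ref{l:cont} gives the global congruence.

All the listed hypersurfaces are complete, and they are qc by the converse part of Theorem \ref{t:main4}\,a), checked in Section \ref{s:local}.\qed

\subsection{Proof of Theorem \ref{t:main2}}\label{ss:neg}

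\emph{Step 1: the models are complete.} For admissible data $h$ is parallel and Hermitian, and $2u=h(x,x)$. By (A) and Lemma \ref{l:P} the zero set of $u$ is qc. Let $\gamma:[0,1)\to\{u=0,\ \ip xx=-1\}$ have finite length. Its development $c$ has finite length in $\Omega$, which is closed in the homogeneous Riemannian manifold $(\{\ip cc=-1\},\hat g)$. So $c$ has finite Euclidean length and converges to a point $c_1\in\Omega$.

The $T\cL$-component of $c_1$ is timelike. If $\cC$ is not a point, the $T\cC$-component of $c_1$ is non-zero by (B). Hence the projections of $\gamma$ to $(\cL,\hat g)$, $\HH^d$ and $\cC$ have speed at most a constant times $|\dot c|$, and the radial coordinates of $\cL$ and $\cC$ stay away from zero. These projections converge, and so does $\gamma$. This proves the converse part of the theorem.

\smallskip
Now let $M$ be complete with $\kappa=-1$. Since the metric of $\cU$ has index $4$, exactly one primary component $\cT_*$ of $P$ contains timelike vectors. The others are positive definite eigenbundles.

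\smallskip
\emph{Step 2: the definite components.} Let $\cE$ be one of these, with eigenvalue $\lambda$, and suppose it is curved. Then $\lambda>0$ and $r_\cE>0$, by Lemmas \ref{l:P} and \ref{l:vertex}. By Lemma \ref{l:roll}, $h(v,v)\ne0$ for every timelike $v\in\cE_o^\perp$. These vectors form a connected set. It contains $v=x-x_\cE$, for which $h(v,v)=-\lambda r_\cE^2$. Therefore
\begin{equation}\label{e:B}
h(v,v)<0\quad\text{for all timelike }v\in\cE_o^\perp .
\end{equation}

Suppose $\cE'$ is a second curved definite component, with eigenvalue $\lambda'>\lambda$. Choose $e\in\cE'_o$ with $|e|^2=r_\cE^2+r_{\cE'}^2$. The vector $v=x-x_\cE-x_{\cE'}+e$ is orthogonal to $\cE_o$ and satisfies $\ip vv=-1$ and $h(v,v)=(\lambda'-\lambda)r_\cE^2>0$. This contradicts \eqref{e:B}.

So at most one definite component is curved. If there is one, Lemma \ref{l:leaf} provides the cone $\cC$, and \eqref{e:B} is condition (B). Otherwise we let $\cC$ be a point. On the flat definite components, the coordinates of $x$ in a parallel orthonormal frame will be among the coordinates $q$.

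\smallskip
\emph{Step 3: the component $\cT_*$.} We choose a parallel Lorentzian subbundle $\cT\subset\cT_*$ whose orthogonal complement in $\cT_*$ is flat, and a parallel section $\ell$ of $\cT$. The complement supplies the remaining coordinates $q$, and we put $y=\Pi_\cT x$. Note that $\ip yy\le-1$ on $\hM$. There are three cases.

(a) $P$ is a positive multiple of the identity on $\cT_*$. Rescale $u$ so that this multiple is $1$, and take $\cT=\cT_*$ and $\ell=0$.

(b) We are not in case (a), and $\cT_*$ is flat. Take a parallel unit timelike section $\ell$ of $\cT_*$, and put $\cT=\HH\ell$. On the sum of the flat components, $h(x,x)$ is a constant Hermitian form in $(z,q)$.

(c) We are not in case (a), and $\cT_*$ is curved. By Lemma \ref{l:P} we can rescale $u$ so that $P_0=(P-1)|_{\cT_*}$ is nilpotent. It is non-zero, and it vanishes on $\cR\cap\cT_*$. Hence $R(A,B)P_0=P_0R(A,B)=0$ on $\cT_*$, and $\cI=\im P_0$ is spanned by parallel vector fields. The radical of $\cI$ is $\im P_0\cap\ker P_0\neq0$. It is totally null and quaternionic, so it equals $\HH\ell$ for a parallel null field $\ell$. Write $\cI=\HH\ell\oplus\cI'$, with $\cI'$ quaternionic and spanned by parallel fields. Then $\cI'$ is positive definite, and we take for $\cT$ its orthogonal complement in $\cT_*$. The form $\ip{P_0\,\cdot}\cdot$ has kernel $\cI^\perp\cap\cT_*$. So its value on $\Pi_{\cT_*}x$ is a constant Hermitian form in $z$ and the coordinates along $\cI'$.

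In each case $2u=h(x,x)$ has the form \eqref{e:model}, and (A) holds by Lemma \ref{l:P}.

\smallskip
\emph{Step 4: completing the Lorentzian factor.} We show that near $o$ the factor tangent to $\cT$ is an open part of a complete Lorentzian cone $\cL$ to which $\ell$ extends. In case (b) take $\cL=\HH\setminus\{0\}$ with the negative definite metric.

In cases (a) and (c) let $\Sigma$ be the leaf through $o$ of the integrable distribution $\cT\cap y^\perp\cap(\HH\ell)^\perp$. The functions $\ip yy$, $z$, $q$, $r$ are constant on $\Sigma$. So $\Sigma\subset\hM$, and $\Sigma$ is complete for the metric $\hat g$ of $\hM$. We have
\begin{equation}\label{e:split}
T\Sigma=\big(\cT\cap(\HH y+\HH\ell)^\perp\big)\oplus V_\Sigma,
\end{equation}
where $V_\Sigma$ is the span of the $J_sy$ in case (a), and $V_\Sigma=\HH\ell\cap y^\perp$ in case (c).

In case (a), give $\Sigma$ the metric obtained from $\ip\cdot\cdot$ by reversing the sign on $V_\Sigma$. In case (c), $\Sigma$ maps locally diffeomorphically to a level set of $t=\log(|z|/|y|)$ in the local quaternionic K\"ahler quotient of the factor, where $|y|^2=-\ip yy$. Give $\Sigma$ the pulled back metric. In both cases \eqref{e:split} is orthogonal for this metric and for $\hat g$. On each summand the ratio of the two metrics depends only on the constants $|y|$ and $|z|$. So the new metric is complete too.

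In case (a) the full cone over $\Sigma$ is the required $\cL$. In case (c) the quotient has dimension at least $8$, because $\cT$ is curved and $R$ vanishes on $\HH y+\HH\ell$. Let $\tilde\Sigma$ be the universal cover of $\Sigma$. By Lemma \ref{l:cusp} of the Appendix, after translating $t$, the quotient is locally isometric to
\[
\Big(\R\times\tilde\Sigma,\ \ dt^2+e^{2t}g+e^{4t}\sum_s\eta_s^2\Big).
\]
This manifold is complete, analytic and simply connected. The parallel bundle $\cQ$ extends over it, so it is quaternionic K\"ahler with $\kappa=-1$. Let $\cL$ be the universal cover of its Swann bundle. The field $\ell$ extends over $\cL$ by analyticity.

Thus $\hM$ is congruent near $o$ to a model with admissible data. The model is complete by Step 1, and Lemma \ref{l:cont} finishes the proof.\qed

\subsection{Proof of Theorem \ref{t:main3}}
By the uniqueness in Proposition \ref{p:potential}, deck transformations of $\hM$ multiply $P$ by positive constants. They preserve $\det P\ne0$, so they preserve $P$. As $M$ is compact, $f=|Px|$ attains its maximum on $\hM$. Let $o$ be a maximum point, and normalize $f(o)=1$.

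For $X\in H_o$ we have $0=X(f^2)=2h(X,N)$. Also $PN$ is orthogonal to the $J_sN$ and the $J_sx$, and $\ip{PN}x=1$. So at $o$
\[
Px=N,\qquad PN=-x+aN\quad\text{for some }a\in\R .
\]
Hence $H_o$ is $P$-invariant. If $\chi(\lambda)=\lambda^2-a\lambda+1$, then $\chi(P)$ vanishes on $\HH x\oplus\HH N$. For $c\in\Omega$ with $H_o$-component $c_H$ we get
\[
\ip{Pc}{Pc}=\ip{\chi(P)c}c+a\,h(c,c)-\ip cc=1+\ip{\chi(P)c_H}{c_H}.
\]
By Lemma \ref{l:roll} the left side is a value of $f^2$, so it is at most $1$. Since $H_o$ is tangent to $\Omega$ at $c_0$, it follows that $\chi(P)\le0$ on $H_o$. The eigenvalues of $P$ on $H_o\neq0$ are positive. Therefore $\chi$ has real roots $\mu$, $\mu^{-1}$ with $0<\mu\le1$, and these eigenvalues lie in $[\mu,\mu^{-1}]$.

Suppose $\mu<1$. Then $P$ is diagonalizable, and its least eigenvalue $\mu$ has the timelike eigenvector $x-\mu N$. We are in case (a) of Section \ref{ss:neg}. So $M$ is modelled on
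\[
\ip yy+\sum_{a=1}^d\lambda_a|q_a|^2+\lambda r^2=0
\]
with all $\lambda_a$ and $\lambda$ larger than $1$. If $\cC$ is a point, this is ii). Otherwise $d=0$, since a timelike vector close to a null vector with non-zero $q$-component would violate (B). This is iii).

Suppose $\mu=1$. Then $P-1$ vanishes on $H_o$ and maps both $x$ and $N$ to the null vector $N-x$. Its image is a parallel bundle of rank $4$. It equals $\HH(P-1)x$ near $o$, so $R$ vanishes on it. Let $\ell$ be its parallel section with $\ell(o)=N-x$, and define $z$ with $y=x$. Then $2u=\ip xx+|z|^2$. So $M$ is locally the zero set of the function $t$ of Lemma \ref{l:cusp}, which is the signed distance from $M$. That lemma gives i).

The last assertion is Example \ref{ex:compact} below.\qed

\section{Locally embedded qc-hypersurfaces}\label{s:local}

\begin{proof}[Proof of Theorem \ref{t:main4}]
a) The normal forms are given by Lemma \ref{l:normal}. Conversely, \eqref{e:nf1} is qc by Lemma \ref{l:P}. Each equation in \eqref{e:nf0} has a Hermitian Hessian $h$, and we check that $h$ is positive on $H$. This is clear for the first one. For the second, $h$ has index $4$ and $H$ is the $h$-orthogonal complement of the $h$-negative line $\HH x$. For the third, $h\ge0$ and $H$ meets $\ker h=T\HH$ trivially.

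b) Let $\kappa=0$. If $P$ is scalar, then $M$ is totally umbilical. Otherwise $P$ has two eigenbundles of rank $4$, and both are flat by Lemmas \ref{l:vertex} and \ref{l:P}.

Let $\kappa\ne0$, and suppose that $\cU$ is not flat. If $R$ vanished on an open subset of $\cM$, then $T\cU$ would have a local frame parallel along $\cM$, and $\cU$ would be flat by Lemma \ref{l:extend}. So $R\ne0$ on a dense subset of $\cM$. There the quaternionic space $\cR\subset H$ equals $H$, since $H$ has rank $4$. Hence $H$ is $P$-invariant, and $h(H,\HH N)=0$ along $\cM$. A Hermitian form on a quaternionic line is a multiple of the metric, so $M$ is $\eta$-umbilical.

c) This is Example \ref{ex:local}.
\end{proof}

\begin{exm}\label{ex:local}
Let $\cC_0$ be the Swann bundle of $\C P^2$, that is, the cone over the 3-Sasakian manifold $SU(3)/U(1)$. It has dimension $8$ and is not flat. For $n\ge2$ and $\lambda>0$ consider the qc-hypersurface
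\[
M_\lambda=\{|q|^2+\lambda r^2=1\}\subset\HH^{n-1}\times\cC_0 .
\]
Its tangent spaces meet both factors non-trivially, so it is nowhere umbilical if $\lambda\ne1$. The dilation $r\mapsto\sqrt\lambda\,r$ preserves the $J_s$, and is therefore a qc-conformal map from $M_\lambda$ to the 3-Sasakian manifold $M_1$.

The qc-conformal curvature $W^{qc}$ of a 3-Sasakian manifold is the restriction to $H$ of the curvature of its cone; see the formulas in the proof of \cite[Theorem 1.1]{IMV2}. The cone over $M_1$ is not flat, so $W^{qc}\ne0$ on a dense set. By \cite{IV}, no open subset of $M_\lambda$ is qc-conformal to an open subset of the sphere.
\end{exm}

\begin{exm}\label{ex:compact}
Let $n\ge2$ and $\lambda>1$. Let $\cL$ be the Swann bundle of a compact manifold covered by the quaternionic hyperbolic space of real dimension $4n-4$; such manifolds exist by \cite{Bor}. The group $\HH^*/\{\pm1\}$ acts freely on $\cL\times\cC_0$, and the quotient $K$ of the region $\ip xx<0$ is quaternionic K\"ahler with $\kappa=-1$.

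The equation $\ip yy+\lambda r^2=0$ defines a qc-hypersurface $M\subset K$. It is compact, since $\hM$ is the product of the compact level sets $r^2=(\lambda-1)^{-1}$ and $\ip yy=-\lambda(\lambda-1)^{-1}$. On $H$ it has the two principal curvatures $1/f$ and $\lambda/f$, so it is not $\eta$-umbilical.

Locally $\cL$ is flat, with $\ip yy=|q|^2-|y_0|^2$. The slice $y_0=1$ is a hypercomplex submanifold transversal to $\HH x$, and it identifies $M$ locally with $M_\lambda$ as a qc-conformal manifold. Hence $M$ is not locally qc-conformal to the sphere.
\end{exm}

\section{Appendix}

We prove the two auxiliary statements used above.

\begin{lemma}\label{l:cont}
If two complete qc-hypersurfaces have congruent open subsets, then their universal covers are congruent. The same holds for complete submanifolds $\{u=0,\ \ip xx=\kappa\}$ of analytic cones, with $u$ as in Lemma \ref{l:P}.
\end{lemma}
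\begin{proof}
The submanifolds are analytic by Proposition \ref{p:potential}. An isometry between connected open subsets of complete, simply connected, analytic Riemannian manifolds extends to a global isometry \cite[Ch.~VI, Corollary 6.4]{KN}. Extend it to tubular neighbourhoods by the normal exponential maps, using the normal frame $N$ in the first case and $N,x$ in the second. The resulting map is analytic, and it agrees with the given congruence near one point. So it is a congruence everywhere.
\end{proof}

\begin{lemma}\label{l:cusp}
Let a Lorentzian cone with Euler field $y$ carry a parallel null field $\ell\neq0$. On its local quaternionic K\"ahler quotient, $t=\log(|z|/|y|)$ satisfies $|dt|=1$, and the flow of $\nabla t$ puts the metric in the form
\[
G=dt^2+e^{2t}g+e^{4t}\sum_s\eta_s^2 .
\]
Here $g$ and $\sum_s\eta_s^2$ are the parts of the metric of $\{t=0\}$ along $(\HH\nabla t)^\perp$ and $\cQ\nabla t$, assuming that $\ell$ is scaled so that this level set is not empty.
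\end{lemma}
\begin{proof}
As $y$ is timelike, $z\ne0$. We work on $\{\ip yy=-1\}$, where $w=\frac12|z|^2=\frac12e^{2t}$. The gradient of $w$ in the cone lies in $\HH\ell$. It is orthogonal to the $J_sy$, and its product with $y$ is $2w$. So it equals $e^{2t}(\nabla t-y)$, where $\nabla t$ is lifted horizontally. Since it is null, $|dt|=1$.

The Hessian of $w$ in the cone is $\ip\ell\cdot^2+\sum_s\ip{J_s\ell}\cdot^2$. On $(\HH y)^\perp$ it therefore equals $e^{2t}(dt^2+\sum_s\theta_s^2)$, where $\theta_s=G(J_s\nabla t,\cdot)$. A horizontal geodesic of $\{\ip yy=-1\}$ with velocity $X$ has acceleration $|X|^2y$ in the cone. So on the quotient $Ddw=e^{2t}(dt^2+\sum_s\theta_s^2)+2wG$, which means
\[
Ddt=G-dt^2+\sum_s\theta_s^2 .
\]
Thus the shape operator of the level sets of $t$ is $1$ on $(\HH\nabla t)^\perp$ and $2$ on $\cQ\nabla t$. Both distributions are parallel along the geodesic flow lines of $\nabla t$. Hence the flow preserves them and stretches them by $e^t$ and $e^{2t}$, respectively.
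\end{proof}

\end{document}
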